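# Reversibility from minimality: a short proof of the Qian–Qian–Tang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Qian and Tang proved that three properties of a stationary minimal diffusion with smooth, unbounded coefficients are equivalent: time-reversibility, weighted symmetry of the Fokker–Planck operator, and zero entropy production. We give a one-page proof. When the flux vanishes, minimality bounds the resolvent above by its own transpose, so the resolvent is symmetric. Minimality also shows that every symmetrizing weight is a multiple of the stationary density. The proof solves no boundary value problem and needs no dual semigroup, Girsanov formula or recurrence theory. We also give a short proof of the accompanying existence theorem for the invariant density.

## 1. Statement and background

Let $A$ be a smooth field of symmetric positive definite matrices on $\mathbb R^d$, and let $b$ be a smooth vector field. Nothing is assumed at infinity. Put $\mathcal D=C_c^\infty(\mathbb R^d)$ and

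$$
Lf=\tfrac12\nabla\cdot(A\nabla f)-b\cdot\nabla f,\qquad
J_w=-\tfrac12A\nabla w-bw,\qquad L^*w=-\nabla\cdot J_w .
$$

Here $L^*$ is the Fokker–Planck operator of [QQT], $L$ is its formal adjoint, and $J_w$ is the flux of $w$.

Let $P_t$ be the transition semigroup of the *minimal diffusion*: the diffusion generated by $L$, killed if it reaches infinity. An invariant probability measure $\pi$ has a smooth density $\theta>0$ and defines a stationary Markov process $(Y_t)_{t\in\mathbb R}$ (see §2). Its *entropy production rate* is

$$
\mathrm{epr}=\frac12\int(\nabla\log\theta+2A^{-1}b)^{T}A\,(\nabla\log\theta+2A^{-1}b)\,\theta\,dx
=2\int\frac{J_\theta\cdot A^{-1}J_\theta}{\theta}\,dx\in[0,\infty].
$$

Thus $\mathrm{epr}=0$ if and only if $J_\theta\equiv0$.

**Theorem.** *For every invariant probability measure $\pi=\theta\,dx$, the following are equivalent.*

(i) *$Y$ is reversible: $(Y_t)$ and $(Y_{-t})$ have the same finite-dimensional distributions.*

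(ii) *There is a positive function $w\in L^1(\mathbb R^d)$ such that*
$$
\int w^{-1}g\,L^*f\,dx=\int w^{-1}f\,L^*g\,dx\qquad(f,g\in\mathcal D). \tag{1}
$$

(iii) $\mathrm{epr}=0$.

*Moreover, every positive $w$ satisfying (1), integrable or not, is almost everywhere a constant multiple of $\theta$.*

The only regularity required of $w$ is $w^{-1}\in L^1_{\rm loc}$, which is needed for (1) to make sense.

This contains Theorem 6 of [QQT], the main result of that paper. There it is also assumed that $A$ is uniformly elliptic and that $\nabla\cdot b$ is bounded below. In §4 we prove that $\pi$ exists under the hypothesis of [QQT], and check that our process is theirs. No result of [QQT] is used.

### Previous proofs

The zero-flux criterion goes back to Kolmogorov [Ko]. See [IW, §V.4] for compact manifolds, and Kent [Ke] for a treatment through transition densities. For bounded coefficients, the link with entropy production was obtained with Girsanov's formula [QQG].

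For unbounded coefficients there are two difficulties.

1. **Symmetry must pass from $L$ to $P_t$.** One cannot simply integrate by parts, since $P_tf$ does not have compact support and the coefficients are uncontrolled at infinity. The proof in [QQT] builds one semigroup for $L$ and another for $L^*$. It intertwines their Dirichlet resolvents on balls, applies Green's formula, and passes to the limit. A book treatment is [JQQ, Ch. 3]. Da Costa and Pavliotis [DP] allow rougher and degenerate coefficients. They use a time-reversal theorem of Haussmann–Pardoux type [HP], together with Girsanov's theorem.

2. **The weight $w$ must be identified with $\theta$.** In [QQT] this identification is made without argument. It follows from the theorem that recurrence implies uniqueness, up to a factor, of positive solutions of $L^*w=0$. See Lee and Trutnau [LT], who use generalized Dirichlet forms, and [PPS] for manifolds.

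### What is new

The contribution is the proof. We do not claim priority for the weaker hypotheses. Both difficulties are settled by one elementary inequality, Lemma (b) below.

| Step | Earlier route | Here |
|---|---|---|
| Zero flux implies reversibility | Dual Dirichlet problems and Green's formula, or a time-reversal theorem | The inequality, then exchange of two test functions |
| $w$ is a multiple of $\theta$ | Recurrence and uniqueness theory | The same inequality with $\lambda=0$ |
| Existence of $\pi$ | An invariant functional on an auxiliary Banach space, and the dual semigroup | Weak limits and the forward equation |

The ingredients are classical. Minimal solutions are used to reverse Markov chains in [No, §3.7], and composing with a concave function is a standard way to prove Liouville theorems. I have not seen the one-sided comparison (7) used to prove reversibility of diffusions.

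## 2. Tools

We use two textbook facts. Neither concerns symmetry or time reversal.

**(S) Local theory of stochastic differential equations** ([IW, Ch. IV], [Pr, Theorem V.38]). An Itô equation with smooth coefficients and initial point $x$ has a unique solution $X^x_t$ up to its explosion time $\zeta^x$. The solutions form a Markov family. They can be chosen so that, almost surely, $\zeta^x$ is lower semicontinuous in $x$ and $X^x_t$ is continuous on $\{(t,x):t<\zeta^x\}$.

**(E) Weyl's lemma and the strong maximum principle** ([Fo, Ch. 6], [GT, Theorem 3.5]). Let $M$ be a second-order elliptic operator with smooth real coefficients. A distribution $v$ is smooth on any open set where $Mv$ is smooth. If $v\ge0$ and $Mv=0$ on $\mathbb R^d$, then $v\equiv0$ or $v>0$ everywhere.

In (E) the zero-order coefficient $c$ of $M$ may have either sign, since $(M-c^+)v\le0$. Both parts of (E) are also used in [QQT], to obtain the smooth positive density that appears in the definition of epr.

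Apply (S) to the equation with generator $L$:
$$
dX=\beta(X)\,dt+A^{1/2}(X)\,dW,\qquad \beta_j=\tfrac12\sum_i\partial_ia_{ij}-b_j .
$$
Define
$$
P_tf(x)=\mathbb E\big[f(X^x_t);\,t<\zeta^x\big],\qquad R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt\quad(\lambda\ge0).
$$
The $P_t$ form a semigroup of sub-probability kernels. For a measure $m$ and a kernel $K$, write $m(f)=\int f\,dm$ and $(mK)(f)=m(Kf)$.

**Lemma.**

(a) (Dynkin's formula.) *If $\varphi\in\mathcal D$, then $P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds$.*

(b) (Minimality.) *Let $\lambda\ge0$. If $u\ge0$ is smooth and $f=(\lambda-L)u\ge0$, then $R_\lambda f\le u$.*

*Proof.* Let $\tau_r$ be the exit time of $X=X^x$ from the ball $B_r=\{|y|<r\}$, where $r>|x|$. Then $\tau_r\uparrow\zeta^x$. For any smooth $u$, Itô's formula gives
$$
u(x)=\mathbb E\big[e^{-\lambda(t\wedge\tau_r)}u(X_{t\wedge\tau_r})\big]+\mathbb E\int_0^{t\wedge\tau_r}e^{-\lambda s}(\lambda-L)u(X_s)\,ds. \tag{2}
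$$
For (a), take $\lambda=0$ and $u=\varphi$, and let $r\to\infty$, noting that $\varphi$ vanishes on $\partial B_r$ for large $r$. For (b), drop the first term on the right and let $t,r\to\infty$. ∎

By (a), applied to $\varphi$ and to $L\varphi$, the map $t\mapsto P_t\varphi$ is $C^1$ in the supremum norm, with derivative $P_tL\varphi$. Hence $R_\lambda(\lambda-L)\varphi=\varphi$ for $\lambda>0$. Integrating against a finite measure $m$ gives the *forward equation*
$$
(\lambda-L^*)(mR_\lambda)=m\qquad\text{in the sense of distributions.} \tag{3}
$$

Now let $\pi$ be an invariant probability measure, so that $\pi P_t=\pi$ for all $t$. Integrating (a) against $\pi$ gives $L^*\pi=0$. By (E), $\pi=\theta\,dx$ with $\theta$ smooth and positive. Write $\langle f,g\rangle=\int fg\,\theta\,dx$.

Invariance also gives $P_t1=1$ $\pi$-almost everywhere. So Kolmogorov's extension theorem gives a stationary process $Y$ with
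$$
\mathbb E\prod_{k=0}^nf_k(Y_{t_k})=\big\langle f_0,\;P_{t_1-t_0}\big(f_1\cdots P_{t_n-t_{n-1}}f_n\big)\big\rangle \tag{4}
$$
for $t_0<\dots<t_n$ and bounded Borel functions $f_k$.

## 3. Proof of the theorem

For smooth $w$ and $f$, expand $L^*(wf)=\nabla\cdot(\tfrac12wA\nabla f-fJ_w)$ by the product rule. This gives
$$
L^*(wf)=wLf-2J_w\cdot\nabla f-f\,\nabla\cdot J_w . \tag{5}
$$
In particular,
$$
J_w=0\quad\Longrightarrow\quad L^*(wf)=wLf\ \text{ for all smooth }f. \tag{6}
$$

### (iii) ⇒ (i)

Fix $\lambda>0$ and nonnegative $f,g\in\mathcal D$. By (3), the positive measure $v=(f\pi)R_\lambda$ solves $(\lambda-L^*)v=f\theta$. By (E), $v=\theta u\,dx$ for a smooth function $u\ge0$.

Since $J_\theta=0$, (6) turns the equation into $(\lambda-L)u=f$. Minimality gives $R_\lambda f\le u$. Therefore
$$
\boxed{\ \langle R_\lambda f,g\rangle\le\langle u,g\rangle=v(g)=\langle f,R_\lambda g\rangle.\ } \tag{7}
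$$
Exchanging $f$ and $g$ gives the opposite inequality, so equality holds.

By uniqueness of Laplace transforms of bounded continuous functions, $\langle P_tf,g\rangle=\langle f,P_tg\rangle$ for all $t$. The finite measure $\pi(dx)P_t(x,dy)$ is therefore symmetric, so this identity holds for all bounded Borel $f,g$.

Now move the operators in (4) across the bracket one at a time. The result is
$$
\big\langle f_n,\;P_{t_n-t_{n-1}}\big(f_{n-1}\cdots P_{t_1-t_0}f_0\big)\big\rangle=\mathbb E\prod_{k=0}^nf_k(Y_{-t_k}).
$$
This proves (i).

### (i) ⇒ (ii)

Reversibility at the times $0$ and $t$ gives $\langle f,P_tg\rangle=\langle g,P_tf\rangle$ for $f,g\in\mathcal D$. Differentiating at $t=0$ gives $\langle f,Lg\rangle=\langle g,Lf\rangle$, that is,
$$
\int g\,L^*(\theta f)\,dx=\int f\,L^*(\theta g)\,dx .
$$
Since $\theta\mathcal D=\mathcal D$, this is (1) with $w=\theta$.

### (ii) ⇒ (iii), and the last assertion

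Let $w>0$ satisfy (1). We do not use its integrability.

*The weight is smooth.* In (1), take $g=1$ near the support of $f$. This gives $\int w^{-1}(L^*f-f\,\nabla\cdot b)\,dx=0$, so $(L-\nabla\cdot b)\,w^{-1}=0$ in the sense of distributions. By (E), $w$ is smooth and positive after a change on a null set.

*Its flux vanishes.* Apply (1) to $wf$ and $wg$:
$$
\int g\,L^*(wf)\,dx=\int f\,L^*(wg)\,dx=\int g\,wLf\,dx .
$$
So $L^*(wf)=wLf$ for all $f\in\mathcal D$. At any given point we may choose $f$ with value zero and arbitrary gradient. Then (5) gives $J_w=0$.

*It is a multiple of $\theta$.* Put $h=\theta/w>0$. By (6), $wLh=L^*\theta=0$. Hence $u=1-e^{-h}$ satisfies $0\le u\le1$ and
$$
q:=-Lu=\tfrac12e^{-h}\,\nabla h\cdot A\nabla h\ge0 .
$$
Minimality with $\lambda=0$ gives $R_0q\le1$. By invariance and Tonelli's theorem,
$$
\int_0^\infty\pi(q)\,dt=\pi(R_0q)\le1 .
$$
Thus $\pi(q)=0$. So $\nabla h=0$, $h$ is constant, and $J_\theta=hJ_w=0$. ∎

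**Remark (self-adjointness).** The self-adjointness statement following Theorem 6 in [QQT] is an immediate consequence. By Jensen's inequality and Lemma (a), $P_t$ is a strongly continuous contraction semigroup on $L^2(\pi)$, and its generator $G$ extends $L|_{\mathcal D}$. Under (i)–(iii) the bounded operator $R_1$ is symmetric, so $G=1-R_1^{-1}$ is self-adjoint. By (6), the unitary map $f\mapsto\theta f$ carries $G$ to a self-adjoint extension of $L^*|_{\mathcal D}$ in $L^2(\theta^{-1}dx)$.

## 4. Existence of the stationary process

The next result is the weak Foguel alternative of [QQT, Theorems 4 and 5]. We use Krylov–Bogolyubov averaging and, as in [QQT], the survival probability $e$. That paper uses the dual semigroup to show that $e$ solves an elliptic equation and is positive. We avoid this by applying (E) to the measure $\mu-\mu R_1$ instead.

Write $C_0$ for the continuous functions vanishing at infinity.

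**Proposition.** *Put $\mu_T^x=\frac1T\int_0^TP_t(x,\cdot)\,dt$. Every weak-\* limit $\mu$ in $C_0^*$ of a sequence $\mu^x_{T_k}$ with $T_k\to\infty$ is invariant. Consequently, either $\mu^x_T(f)\to0$ for all $x$ and all $f\in C_0$, or there is an invariant probability measure with a smooth positive density.*

*Proof.* The second assertion follows from the first by weak-\* compactness, normalization and §2. For the first, we may assume $\mu\ne0$.

*Step 1: $\mu$ is subinvariant.* Let $\varphi\in\mathcal D$. By Lemma (a), $|\mu^x_T(L\varphi)|\le2\|\varphi\|_\infty/T$, so $L^*\mu=0$.

If $\varphi\ge0$, then $P_t\varphi$ is nonnegative and lower semicontinuous, by (S) and Fatou's lemma. Also $|\mu_T^x(P_t\varphi-\varphi)|\le2t\|\varphi\|_\infty/T$. Hence
$$
\mu(P_t\varphi)\le\liminf_k\mu^x_{T_k}(P_t\varphi)=\mu(\varphi).
$$
It follows that
$$
\nu=\mu-\mu R_1=\int_0^\infty e^{-t}(\mu-\mu P_t)\,dt
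$$
is a nonnegative measure. By (3), $(1-L^*)\nu=\mu-\mu=0$. By (E), $\nu$ is either zero or has an everywhere positive density.

*Step 2: the survival probability is not almost everywhere zero.* Let $e$ be the decreasing limit of $P_t1$ as $t\to\infty$. Then $P_te=e$, so $R_1e=e$. Moreover
$$
e(x)=\lim_{T\to\infty}\mu^x_T(1)\ge\mu(1)>0 .
$$
By (3) and (E), the sub-probability measure $\rho=\delta_xR_1$ has a density on $\mathbb R^d\setminus\{x\}$.

Suppose $e=0$ Lebesgue-almost everywhere. Then $e(x)=\rho(e)=\rho(\{x\})\,e(x)$, which forces $\rho=\delta_x$. Now (3) gives $L^*\delta_x=0$, contradicting (E).

*Step 3: $\mu$ is invariant.* We have $\nu(e)=\mu(e)-\mu(R_1e)=0$. By Steps 1 and 2, $\nu=0$. For $0\le\varphi\in\mathcal D$, the function $t\mapsto\mu(\varphi)-\mu(P_t\varphi)$ is continuous and nonnegative, and its integral against $e^{-t}dt$ is zero. So it vanishes identically. ∎

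### Agreement with the process of [QQT]

That paper defines its semigroup through the resolvent $f\mapsto\lim_nu_n$. For $f\in\mathcal D$, $\lambda>0$ and large $n$, the function $u_n\in C^2(B_n)\cap C(\overline{B_n})$ solves
$$
(\lambda-L)u_n=f\ \text{ in }B_n,\qquad u_n=0\ \text{ on }\partial B_n. \tag{8}
$$
Apply (2) to $u_n$ with $r<n$. Let $t\to\infty$ and then $r\uparrow n$. This gives
$$
u_n(x)=\mathbb E\int_0^{\tau_n}e^{-\lambda s}f(X_s^x)\,ds\longrightarrow R_\lambda f(x).
$$
By uniqueness of Laplace transforms, their transition kernels are our $P_t$. Their invariant measure is, by its definition, a nonzero limit $\mu$ as in the Proposition. After normalization, our Theorem therefore applies to their stationary process.

We follow their Fokker–Planck equation, for which their entropy production and their Theorem 6 are formulated, and take $L$ to be its adjoint. Their backward equation is printed in non-divergence form. Any smooth operator of that form is also of our form, after a change of $b$.

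## Appendix. A construction without stochastic calculus

This appendix is not needed above. It shows that the simplification does not depend on replacing analysis by probability. The proofs of the Theorem and the Proposition use only the semigroup law, the Lemma, and lower semicontinuity of $P_t\varphi$ for $0\le\varphi\in\mathcal D$. All three can be obtained analytically.

For $\varphi\in C_c^\infty(B_n)$, the problem
$$
\partial_tv=Lv,\qquad v(0)=\varphi,\qquad v|_{\partial B_n}=0
$$
has a solution in $C^\infty([0,\infty)\times\overline{B_n})$, and the weak maximum principle holds [Ev, §§7.1.3–7.1.4]. By that principle and the Riesz representation theorem, $v(t)=P^n_t\varphi$ for sub-probability kernels $P_t^n$ on $B_n$. Extend them by zero. For $\varphi,\psi\in C_c^\infty(B_n)$, the same principle gives four facts.

- $\|P^n_t\psi-P^n_{t+s}\varphi\|_\infty\le\|\psi-P^n_s\varphi\|_\infty$. Letting $\psi\to P_s^n\varphi$ uniformly gives $P^n_tP^n_s=P^n_{t+s}$.
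- $P^n_t\varphi\le P^{n+1}_t\varphi$ if $\varphi\ge0$.
- $\partial_tP^n_t\varphi=P^n_tL\varphi$, since both sides solve the problem with initial value $L\varphi$.
- Let $u,f,\lambda$ be as in Lemma (b), and let $0\le\varphi\le f$. Then $z=\int_0^te^{-\lambda s}P^n_s\varphi\,ds$ satisfies $z\le u$, because $(\partial_t+\lambda-L)(u-z)=f-\varphi\ge0$.

Set $P_t=\sup_nP^n_t$. Monotone convergence gives the semigroup law, and the last two facts give the Lemma in the limit. For $0\le\varphi\in\mathcal D$, the function $P_t\varphi$ is an increasing limit of continuous functions, so it is lower semicontinuous.

Finally, for $f\in C_c^\infty(B_n)$, the Laplace transform of $P^n_tf$ is continuous and vanishes on $\partial B_n$. It solves (8) in the sense of distributions, hence classically by (E). So this is the same semigroup as before.

## References

[DP] L. Da Costa and G. A. Pavliotis, *The entropy production of stationary diffusions*, arXiv:2212.05125.

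[Ev] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[Fo] G. B. Folland, *Introduction to Partial Differential Equations*, 2nd ed., Princeton University Press, 1995.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HP] U. G. Haussmann and E. Pardoux, *Time reversal of diffusions*, Ann. Probab. 14 (1986), 1188–1205.

[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[JQQ] D.-Q. Jiang, M. Qian and M.-P. Qian, *Mathematical Theory of Nonequilibrium Steady States*, Lecture Notes in Math. 1833, Springer, 2004.

[Ke] J. Kent, *Time-reversible diffusions*, Adv. Appl. Probab. 10 (1978), 819–835.

[Ko] A. N. Kolmogorov, *Zur Umkehrbarkeit der statistischen Naturgesetze*, Math. Ann. 113 (1937), 766–772.

[LT] H. Lee and G. Trutnau, *Existence and uniqueness of (infinitesimally) invariant measures for second order partial differential operators on Euclidean space*, arXiv:2105.09815.

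[No] J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.

[PPS] L. F. Pessoa, S. Pigola and A. G. Setti, *Volume growth and parabolicity for non-symmetric operators*, arXiv:2610.14375.

[Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.

[QQG] M.-P. Qian, M. Qian and G.-L. Gong, *The reversibility and the entropy production of Markov processes*, Contemp. Math. 118 (1991), 255–261.

[QQT] H. Qian, M. Qian and X. Tang, *Statistical thermodynamics of general minimal diffusion processes: construction, invariant density, reversibility and entropy production*, arXiv:math-ph/0201001 (2002).
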